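\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,natbib,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}{Condition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\en}[1]{\|#1\|_{\cE}}
\newcommand{\sB}{\hat{\mathsf B}}

\title{Minimax Optimal Environment Invariant Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the statistical cost of endogenous variables in multi-environment linear regression. There are $m$ environments with $n$ observations each, the invariant parameter is an $s$-sparse vector in $\mathbb R^p$, and $\gamma$ bounds the ratio of spuriousness to heterogeneity introduced by Fan, Fang, Gu and Zhang. Write $N=nm$ and $\ell=\log(\ee p/s)$. Under sub-Gaussian and sparse eigenvalue conditions, we show that the minimax squared $\ell_2$ error is of order
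\[
\frac{s\ell}{N}+\min\Big\{1,\ \gamma,\ \gamma s\,\frac{\ell+\sqrt{m\ell}}{N}\Big\}
\]
for all $n,m\ge2$ and $\gamma\ge 0$, provided $N\gtrsim s\ell$. Our estimator needs neither the value of $\gamma$ nor a minimum signal condition. For $\gamma\ge1$ and $n\ge4$, we further show that the optimal squared signal strength for exact variable selection is of order $\gamma(\log p+\sqrt{m\log p})/N$, as long as $s$ times this quantity is at most a small constant. Compared with the existing guarantees, this removes a factor $s$ and a factor $\gamma$, and it allows the sample size of each environment to stay bounded.
\end{abstract}
\noindent{\bf Keywords}: Endogeneity, Invariance, Multiple Environments, Minimax Rate, Variable Selection.

\section{Introduction}

In classical linear regression it does not matter how the data are divided among sources: only the total sample size enters the error. This changes when some covariates are endogenous. Pooled least squares is then biased, and the differences between the sources are what reveals the bias.

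Suppose that a clinical outcome is recorded in many hospitals along with a risk factor and a treatment decision. The risk factor acts in the same way everywhere. The treatment decision responds to the outcome, by a rule that varies slightly from one hospital to another. Both variables are predictive in the pooled data, and we can tell them apart only by noticing this variation. Two large hospitals may suffice for that purpose. It is less clear what can be learned from a thousand hospitals with five patients each. This paper quantifies the difference.

\subsection{The Problem under Study}

Let $\cE$ be a set of $m$ environments. In each $e\in\cE$ we observe $n$ independent copies of $(x^{(e)},y^{(e)})\in\mathbb R^p\times\mathbb R$, where
\begin{equation}\label{model}
y^{(e)}=(\beta^*)^\top x^{(e)}+\varepsilon^{(e)},\qquad \E[\varepsilon^{(e)}\mid x^{(e)}_{S^*}]=0,\qquad S^*=\supp(\beta^*).
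\end{equation}
Variables outside $S^*$ may be correlated with the noise. \citet{ffgz} proved that $\beta^*$ is identified if every variable set that biases pooled least squares also has environment-dependent regression coefficients. They measured the strength of this property by a ratio, which we bound by $\gamma$; see Condition~\ref{c3}. Our aim is to find the best possible guarantees for estimating $\beta^*$ and $S^*$ in terms of $(n,m,p,s,\gamma)$. Throughout, $N=nm$, $s\ge s^*=|S^*|$, and $\beta_{\min}=\min_{j\in S^*}|\beta_j^*|$.

\subsection{Related Works}

The use of invariance for regression across environments goes back to \citet{peters}. The closest work to ours is \citet{ffgz}, who proposed the environment invariant linear least squares (EILLS) estimator. For well-conditioned designs, $\gamma\ge1$ and $n\gtrsim p+\log m$, their Section 4.3 gives
\begin{equation}\label{old1}
\|\hat\beta-\beta^*\|^2\lesssim\gamma^2\Big\{\frac pN+\frac{(p+\log m)^2}{n^2}+\frac{s^*\log^2(ms^*)}{n^2\beta_{\min}^2}\Big\}
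\end{equation}
once $N$ is large enough. Their Section 4.4 gives exact recovery of $S^*$ under conditions that include
\begin{equation}\label{old2}
n\gtrsim\gamma(s^*+\beta_{\min}^{-2})\log p\qquad\text{and}\qquad N\gtrsim\gamma^2s^*(1+\beta_{\min}^{-2})\log p .
\end{equation}
They point out that the product $s^*\beta_{\min}^{-2}$ is worse than the sum $s^*+\beta_{\min}^{-2}$ needed in ordinary sparse regression.

Later work has extended the approach to nonparametric models \citep{fair}, missing data \citep{jia} and sparse generalized linear models \citep{feng}. Theorems 2 and 3 of the last paper require $n\gtrsim\gamma^2s\log(\ee p/s)$ for estimation and $n\gtrsim\gamma^2s\log(\ee p/s)/\beta_{\min}^2$ for selection. \citet{zmt} study a mixed-integer estimator under the additional assumption that the noise distribution is invariant; their analysis is also driven by the sample size of a single environment. \citet{gu25} show that the problem is NP-hard.

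Less is known about lower bounds. \citet{goddard} bound the error probability of invariant causal prediction through a channel coding argument, and \citet{zhou} obtain local minimax rates in a different model, with an invariant subspace. Without endogeneity, the optimal estimation and selection rates are well understood \citep{rwy,gao}. We know of no matching upper and lower bounds for \eqref{model} that account for $m$ and $\gamma$.

Several of our tools are borrowed. \citet{rojas} proposed choosing the most predictive set among those that pass an invariance test. Products of moments from different folds underlie jackknife instrumental variables and their versions for many small experiments \citep{aik,bibaut,schur}. Clipping the norm of a vector is familiar from robust mean estimation \citep{catoni}. We turn pairwise comparisons into an estimator as in \citet{birge}. The lower bounds combine Assouad's argument with the $\chi^2$ mixture method of signal detection \citep{baraud,ingster}.

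\subsection{New Contributions and Comparison with Predecessors}

The bounds \eqref{old1} and \eqref{old2} leave the following question open.
\begin{quote}\it
How much data does invariant regression need, and how does the answer depend on the way the data are divided among environments?
\end{quote}
The answer is expressed through the function
\[
h(\ell)=\frac{\ell+\sqrt{m\ell}}{N}.
\]
Up to constants, $h(\ell)$ is the least heterogeneity of one variable that can be detected with error probability $\ee^{-\ell}$.

For estimation, Theorems~\ref{t1} and~\ref{t2} give the minimax rate stated in the abstract. In contrast to \eqref{old1}, the rate is linear in $\gamma$, does not involve $\beta_{\min}$, and holds with two observations per environment. The estimator adapts to $\gamma$.

For variable selection with $\gamma\ge1$, Theorem~\ref{t3} replaces \eqref{old2} by the single requirement
\begin{equation}\label{new}
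N\gtrsim\gamma\,(s^*+\beta_{\min}^{-2})\big(\log p+\sqrt{m\log p}\big).
\end{equation}
The second condition in \eqref{old2} disappears, and the first is weakened by a factor of order at least $\sqrt m$. Theorem~\ref{t4} shows that the resulting signal threshold is optimal. Under \eqref{new}, refitting attains the oracle error $s^*/N$, with no factor $\gamma$.

All upper bounds hold under the assumptions of \citet{ffgz}. Unlike those authors, we do not track the dependence on the smallest eigenvalue, and we treat only balanced samples.

\section{Setup and Background}

\subsection{Multi-Environment Linear Regression}

Put $\Sigma^{(e)}=\E[x^{(e)}(x^{(e)})^\top]$ and $u^{(e)}=\E[x^{(e)}\varepsilon^{(e)}]$, and let $\Sigma$ and $u$ be their averages over $\cE$. Note that $u^{(e)}_{S^*}=0$. Let $\mathsf R(\beta)=m^{-1}\sum_e\E(y^{(e)}-\beta^\top x^{(e)})^2$ be the pooled risk. Among vectors supported in $S$, let $\beta^{(S)}$ minimize $\mathsf R$, and let $\beta^{(e,S)}$ minimize the risk in environment $e$. Following \citet{ffgz}, we measure the spuriousness and the heterogeneity of $S$ by
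\[
\mathsf b_S=\|u_S\|^2,\qquad \mathsf d_S=\frac1m\sum_{e}\Big\|\beta^{(e,S)}-\frac1m\sum_{e'}\beta^{(e',S)}\Big\|^2 .
\]
The population form of their invariance regularizer is
\[
\mathsf J_S(\beta)=\frac1m\sum_e\|g_S^{(e)}(\beta)\|^2,\qquad
g^{(e)}(\beta)=\E[x^{(e)}(y^{(e)}-\beta^\top x^{(e)})]=u^{(e)}-\Sigma^{(e)}(\beta-\beta^*).
\]

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|Z\|_{\psi_2}=\inf\{a>0:\E\exp(Z^2/a^2)\le2\}$. For families of vectors $a=(a^{(e)})_e$ and $b=(b^{(e)})_e$, set $\langle a,b\rangle_\cE=m^{-1}\sum_e\langle a^{(e)},b^{(e)}\rangle$, with norm $\en{\cdot}$. Vectors indexed by a subset of $[p]$ are extended by zeros when needed.

A constant $\kappa\ge2$ is fixed in Condition~\ref{c2}. The constants $c,C,K_1,K_2,\dots$ and those hidden in $\lesssim$ and $\asymp$ depend only on $\kappa$.

A \emph{fold} consists of $n'$ observations from every environment, where $n/8\le n'\le n$. The whole sample is one example. We write $\hat\E^{(e)}_F$ for the mean over the part of a fold $F$ in environment $e$, and $\hat\E_F$ for the mean over all of $F$. The pooled empirical versions of $\Sigma$, $u$ and $\mathsf R$ are $\hat\Sigma$, $\hat u$ and $\hat{\mathsf R}$. The pooled least squares estimator on $S$, computed from the whole sample, is $\hat\beta_S$. Singular matrices are inverted in the Moore--Penrose sense.

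\section{Methodology}

\subsection{A Clipped Cross-fold Statistic}

The plug-in estimate of $\mathsf J_S$ has a bias of order $|S|/n$, which does not vanish as $m$ grows. To see the effect, let $p=1$ and let $x$ and $\varepsilon$ be independent standard normal variables in all environments. As $m\to\infty$, the minimum over $\beta\neq0$ of the EILLS objective with penalty $\gamma$ tends to $1+\gamma/n$, and its value at zero tends to $1+(\beta^*)^2$. EILLS is therefore inconsistent for fixed $n$ when $0<(\beta^*)^2<\gamma/n$.

Multiplying means from two disjoint folds $F$ and $F'$ removes the bias. The product has heavy tails when $n$ is small, so we clip one factor. For $T\subseteq[p]$ and real functions $U,W$ of $(x,y)$, define
\begin{equation}\label{stat}
\sB_{d,t,\sigma}(T;U,W)=\frac1m\sum_{e}\Big\langle\hat\E^{(e)}_F[x_TU],\ \Pi\big(\hat\E^{(e)}_{F'}[x_TW]\big)\Big\rangle ,
\end{equation}
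where $\Pi$ is the projection onto the centered Euclidean ball of radius $\kappa\sigma\sqrt{1+md/t}$. The statistic is zero if $T=\emptyset$.

\subsection{Estimation by Test-constrained Least Squares}\label{s:est}

Let $F,F'$ be disjoint folds with $n'=\lfloor n/2\rfloor$, and fix $t\ge s\log(\ee p/s)$. For $|S|\le s$, round each coordinate of $\hat\beta_S$ to the nearest multiple of $\sqrt{t/(sN)}$. Call the result $\tilde\beta_S$, and put $r_S=y-x^\top\tilde\beta_S$. We \emph{accept} $S$ if
\begin{equation}\label{accept}
\sB_{s,K_2t,K_1}(S;r_S,r_S)\le K_3\,s\,h(t/s).
\end{equation}
The estimator $\hat\beta$ is the $\hat\beta_S$ with the smallest value of $\hat{\mathsf R}$ among accepted sets, or zero if no set is accepted. It does not involve $\gamma$.

\subsection{Selection by Pairwise Comparisons}\label{s:sel}

For selection, we estimate the \emph{difference} of $\mathsf R+K_4\gamma\mathsf J+\lambda|S|$ between two sets. We arrange that the error scales with the number of variables on which the sets disagree, and not with their size. Take four disjoint folds $F_0,F_1,F,F'$ with $n'=\lfloor n/4\rfloor$. For distinct sets $S,S'$ of size at most $s$, put $I=S\cap S'$, $k=|S\triangle S'|$ and $t=K_5k\log(\ee p)$.

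\begin{enumerate}
\item Let $\check\beta_I$ be the least squares estimator on $I$ computed from $F_0$.
\item Let $\hat q_j=\hat\E_{F_1}[x_j(y-x^\top\check\beta_I)]$ for $j\in S\triangle S'$, and $\hat q_j=0$ otherwise. Let $\hat\Sigma^1=\hat\E_{F_1}[xx^\top]$. For $T\in\{S,S'\}$ set
\[
\hat\alpha_T=(\hat\Sigma^1_T)^{-1}\hat q_T,\qquad \hat G_T=\hat q_T^\top\hat\alpha_T,\qquad \bar\beta_T=\check\beta_I+\hat\alpha_T,\qquad r_T=y-x^\top\bar\beta_T .
\]
\item With $\hat\Delta=\bar\beta_S-\bar\beta_{S'}$ and $\sigma=2\kappa(1+\|\hat\Delta\|)$, compute
\begin{align*}
\hat D={}&\sB_{k,t,\sigma}(S\setminus I;r_S,r_S)-\sB_{k,t,\sigma}(S'\setminus I;r_{S'},r_{S'})+\sB_{s,t,\kappa\|\hat\Delta\|}(I;r_S+r_{S'},r_S-r_{S'}).
\end{align*}
\item Set $\hat{\mathsf Q}(S,S')=\hat G_{S'}-\hat G_S+K_4\gamma\hat D+\lambda(|S|-|S'|)$ and $\hat\rho(S,S')=\|\hat\Delta\|^2+\lambda k$.
\end{enumerate}
The function $\hat\rho$ is symmetric. Since $\Pi$ is odd, $\hat{\mathsf Q}$ is antisymmetric. We select
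\begin{equation}\label{Shat}
\hat S\in\mathop{\rm argmin}_{|S|\le s}\ \mathrm{crit}(S),\qquad \mathrm{crit}(S)=\max\{\hat\rho(S,S'):S'\ne S,\ |S'|\le s,\ \hat{\mathsf Q}(S,S')\ge0\},
\end{equation}
where $\max\emptyset=0$.

\section{Theory}

Let $1\le s\le p$, $m\ge2$ and $\gamma\ge0$.

\begin{condition}[Model]\label{c1}
All observations are independent, \eqref{model} holds, and $|S^*|\le s$.
\end{condition}
\begin{condition}[Regularity]\label{c2}
For all $e\in\cE$ and all $v$ with at most $2s$ nonzero entries,
\[
v^\top\Sigma^{(e)}v\ge\kappa^{-1}\|v\|^2,\qquad\|v^\top x^{(e)}\|_{\psi_2}\le\kappa\|v\|,\qquad\|\varepsilon^{(e)}\|_{\psi_2}\le\kappa .
\]
\end{condition}
\begin{condition}[Heterogeneity]\label{c3}
$\mathsf b_S\le\gamma\,\mathsf d_S$ for all $S$ with $|S|\le s$.
\end{condition}

Let $\cP(s,\gamma)$ be the class of models that satisfy these conditions. A model that meets the assumptions of \citet[Section 4]{ffgz} belongs to $\cP(s,\gamma)$ for every $s\ge s^*$ and every $\gamma$ at least their critical threshold $\gamma^*$, with $\kappa$ determined by their regularity constants.

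Those assumptions constrain all subsets and the entire spectrum. We therefore also consider the subclass $\cP^\circ(s,\gamma)\subseteq\cP(s,\gamma)$ of centered Gaussian models with $I_p\preceq\Sigma^{(e)}\preceq\frac54I_p$, $\mathrm{Var}(\varepsilon^{(e)})\le1$, and $\mathsf b_S\le\gamma\mathsf d_S$ for \emph{all} $S\subseteq[p]$. Its members satisfy their assumptions with $\gamma^*\le\gamma$.

\subsection{The Minimax Rate of Estimation}

Define
\[
\Psi(\ell)=\frac{s\log(\ee p/s)}N+\min\{1,\ \gamma,\ \gamma s\,h(\ell)\}.
\]

\begin{theorem}[Non-asymptotic $\ell_2$ Error Bound]\label{t1}
There are constants $K_1,K_2,K_3,c$ with the following property. Let $n\ge2$ and $s\log(\ee p/s)\le t\le cN$. For every $\gamma\ge0$ and every model in $\cP(s,\gamma)$, the estimator of Section~\ref{s:est} satisfies
\[
\|\hat\beta-\beta^*\|^2\lesssim\frac tN+\min\Big\{1,\ \gamma,\ \gamma\,\frac{t+\sqrt{mst}}N\Big\}
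\]
with probability at least $1-\ee^{-t}$.
\end{theorem}

\begin{theorem}[Minimax Lower Bound]\label{t2}
Let $N\ge s\log(\ee p/s)$. There is a universal $c>0$ such that
\[
\inf_{\hat\beta}\sup_{\cP(s,\gamma)}\Pb\Big[\|\hat\beta-\beta^*\|^2\ge c\,\Psi\big(\log(\ee p/s)\big)\Big]\ge\frac17 .
\]
The same holds over $\cP^\circ(s,\gamma)$ with $\Psi(\ell^\circ)$ in place of $\Psi(\log(\ee p/s))$, where
\[
\ell^\circ=\log\big(\ee+\min\{p/s,\Lambda\}\big),\qquad\Lambda=\frac{n\sqrt m}{(1+\gamma)s}.
\]
\end{theorem}

Take $t=3s\log(\ee p/s)$ in Theorem~\ref{t1}. The two theorems then show that $\Psi(\log(\ee p/s))$ is the minimax rate over $\cP(s,\gamma)$ whenever $N\ge Cs\log(\ee p/s)$. It is also the minimax rate under the assumptions of \citet{ffgz} whenever $\log(\ee p/s)\lesssim\log(\ee+\Lambda)$. This covers $p/s$ polynomial in $\Lambda$. It always covers the case $s=p$ of no sparsity information, where the rate is $p/N+\min\{1,\gamma,\gamma p\sqrt m/N\}$.

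\begin{remark}[Interpretation of the Rate]
Let $\gamma\ge1$ and $\ell=\log(\ee p/s)$, and suppose the rate is below one. For $m\le\ell$ it is of order $\gamma s\ell/N$, so endogeneity costs a factor $\gamma$. For $m\ge\ell$ it is of order $\gamma s\sqrt{\ell/m}/n$. Further environments then reduce the squared error only like $m^{-1/2}$. In particular, consistency is possible with $n=2$, but the pooled rate $s\ell/N$ is unattainable when $m\gg\ell$.
\end{remark}

\subsection{The Optimal Threshold for Variable Selection}

Put $L=\log(\ee p)$ and $\lambda_0=L/N+\gamma h(L)$.

\begin{theorem}[Variable Selection and Oracle Rate]\label{t3}
There are constants $K_4,K_5,c_0,C_0$ with the following property. Let $n\ge4$, $s\lambda_0\le c_0$ and $\lambda\ge C_0\lambda_0$. For a model in $\cP(s,\gamma)$, let
\[
k_0=\#\{j\in S^*:(\beta_j^*)^2<16\kappa\lambda\}
\]
be the number of weak signals. Then, with probability at least $1-(\ee p)^{-10}$, the set \eqref{Shat} satisfies
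\[
|\hat S\triangle S^*|\lesssim k_0 .
\]
In particular, $\hat S=S^*$ if $\beta_{\min}^2\ge16\kappa\lambda$. Moreover, for $1\le t\le N$, with probability at least $1-(\ee p)^{-10}-\ee^{-t}$,
\[
\|\hat\beta_{\hat S}-\beta^*\|^2\lesssim\frac{s^*+t}N+\lambda k_0 .
\]
\end{theorem}

The input $s$ is only an upper bound on the sparsity. Under the assumptions of \citet{ffgz}, we may take $s=\min\{p,\lfloor c_0/\lambda_0\rfloor\}$ and $\lambda=C_0\lambda_0$. The procedure then depends only on $\gamma$ and $\kappa$, and for $\gamma\ge1$ it recovers $S^*$ under \eqref{new}.

\begin{theorem}[Necessary Signal Strength]\label{t4}
Let $\gamma\ge1$ and $\gamma s\,h(L)\le1$. There is a universal $c>0$ such that every estimator of $S^*$ errs with probability at least $1/4$ under some model in $\cP(s,\gamma)$ whose nonzero coefficients all satisfy $(\beta_j^*)^2\ge c\,\gamma h(L)$. The same holds for $\cP^\circ(s,\gamma)$ with $h(L)$ replaced by $h\big(\log(\ee+\min\{p,n\sqrt m/(1+\gamma)\})\big)$ in the signal bound.
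\end{theorem}

For $\gamma\ge1$ we have $\lambda_0\asymp\gamma h(L)$. Hence $\beta_{\min}^2\asymp\gamma h(L)$ is the selection threshold over $\cP(s,\gamma)$ throughout the range of Theorem~\ref{t3}. Up to replacing $\log(\ee p/s)$ by $L$, this is the range in which the minimax estimation error is below a small constant.

\section{Discussion}

We have found the minimax estimation rate for the invariant parameter, and the optimal signal threshold for recovering its support. Some cases remain open. Over the narrower class $\cP^\circ$, our bounds differ by a logarithmic factor when $p/s$ is not polynomially bounded in $\Lambda$, and similarly for selection. We do not determine the selection threshold when $s\lambda_0$ is large or $n\in\{2,3\}$, and our lower bound for selection requires $\gamma\ge1$.

Both procedures use the constant $\kappa$ and enumerate subsets, so they are statistical benchmarks and not practical algorithms. In view of \citet{gu25}, attaining these rates efficiently will presumably require further structure.

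\appendix
\section*{Supplemental Material}

Appendix~\ref{A} contains the population-level facts, Appendix~\ref{B} the upper bounds, and Appendix~\ref{C} the lower bounds.

\section{Proofs for Population-level Results}\label{A}

Since $\E Z^2\le\|Z\|_{\psi_2}^2$, Condition~\ref{c2} implies that for $|T|\le2s$ the eigenvalues of $\Sigma_T^{(e)}$ lie in $[\kappa^{-1},\kappa^2]$ and $\|u^{(e)}_T\|\le\kappa^2$. We use these bounds without comment. The next lemma is essentially contained in the population analysis of \citet{ffgz}.

\begin{lemma}\label{l:pop}
If $|S|\le s$ and $\supp(\beta)\subseteq S$, then
\[
\mathsf b_S\le\kappa^2\gamma\,\mathsf J_S(\beta)\qquad\text{and}\qquad\mathsf R(\beta)-\mathsf R(\beta^*)\ge\frac{\|\beta-\beta^*\|^2}{2\kappa}-2\kappa\,\mathsf b_S .
\]
\end{lemma}
\begin{proof}
We have $g^{(e)}_S(\beta)=\Sigma^{(e)}_S(\beta^{(e,S)}-\beta)_S$. Hence $\mathsf J_S(\beta)\ge\kappa^{-2}m^{-1}\sum_e\|\beta^{(e,S)}-\beta\|^2\ge\kappa^{-2}\mathsf d_S$, and Condition~\ref{c3} gives the first claim. With $\Delta=\beta-\beta^*$ and $u_{S^*}=0$,
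\[
\mathsf R(\beta)-\mathsf R(\beta^*)=\Delta^\top\Sigma\Delta-2\Delta_S^\top u_S\ge\kappa^{-1}\|\Delta\|^2-2\|\Delta\|\sqrt{\mathsf b_S}.
\]
The second claim follows from Young's inequality.
\end{proof}

\section{Proofs for Non-asymptotic Results}\label{B}

\subsection{Preliminaries}

We use the following standard facts \citep[Sections 2.7, 2.8 and 4.4]{ver}. Let $Z_i$ be independent, each a centered product of two variables whose $\psi_2$ norms multiply to at most $a_i$. Then $\E\exp(\theta Z_i)\le\exp(C\theta^2a_i^2)$ for $|\theta|\le c/a_i$. Bernstein's inequality states that
\[
\Big|\sum_iZ_i\Big|\lesssim\Big(t\sum_ia_i^2\Big)^{1/2}+t\max_ia_i
\]
with probability at least $1-2\ee^{-t}$. Apply this over a $1/4$-net of the unit sphere, which has at most $9^{|T|}$ points. For a given fold, a given $T$ with $|T|\le2s$, and $t\ge1$, we obtain with probability at least $1-\ee^{-t}$
\begin{equation}\label{conc}
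\|\hat\Sigma_T-\Sigma_T\|+\|\hat u_T-u_T\|\lesssim\sqrt{\frac{|T|+t}N}+\frac{|T|+t}N .
\end{equation}
There are at most $(\ee p/s)^{2s}$ such sets. Thus, for $s\log(\ee p/s)\le t\le cN$ and $\delta=\sqrt{t/N}$, the event
\begin{equation}\label{eventA}
\max_{|T|\le2s}\big\{\|\hat\Sigma_T-\Sigma_T\|+\|\hat u_T-u_T\|\big\}\le C\delta\le\frac1{2\kappa}
\end{equation}
has probability at least $1-\ee^{-20t}$. For the whole sample, the normal equations give
\[
\Sigma_S(\beta^{(S)}-\hat\beta_S)_S=(u-\hat u)_S-\big[(\Sigma-\hat\Sigma)(\hat\beta_S-\beta^*)\big]_S.
\]
Consequently, on \eqref{eventA}, for all $|S|\le s$,
\begin{equation}\label{ls}
\|\hat\beta_S-\beta^{(S)}\|\lesssim\|(\hat u-u)_S\|+\delta\|\hat\beta_S-\beta^*\| .
\end{equation}

We also use the inequality of \citet{hkz}. If $\E\exp(v^\top\eta)\le\exp(\sigma^2\|v\|^2/2)$ for all $v$, then for any matrix $M$, with probability at least $1-\ee^{-t}$,
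\begin{equation}\label{hkz}
\|M\eta\|^2\le\sigma^2\big(2\|M\|_F^2+3t\|M\|^2\big).
\end{equation}

\subsection{Concentration of the Clipped Statistic}

\begin{lemma}\label{l:B}
Let $|T|\le\min\{d,2s\}$, $d\ge1$ and $1\le t\le N$. Let $U,W$ be fixed functions with $\|U\|_{\psi_2}\le\sigma_U$ and $\|W\|_{\psi_2}\le\sigma_W$ in every environment. Let $a^{(e)}$ and $b^{(e)}$ be the means of $x_TU$ and $x_TW$ in environment $e$. With probability at least $1-C\ee^{-t}$,
\[
\big|\sB_{d,t,\sigma_W}(T;U,W)-\langle a,b\rangle_\cE\big|\lesssim\big(\sigma_W\en a+\sigma_U\en b\big)\sqrt{\frac tN}+\sigma_U\sigma_W\frac{t+\sqrt{mdt}}N .
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\sigma_U=\sigma_W=1$. The clipping radius is $M=\kappa\sqrt{1+md/t}$, and $\|a^{(e)}\|,\|b^{(e)}\|\le\kappa\le M$. Let $\hat a^{(e)}$ and $\hat b^{(e)}$ be the two empirical means in \eqref{stat}, and put $z_e=\hat b^{(e)}-b^{(e)}$. Note that $\E\|z_e\|^2\lesssim d/n\le M^2t/N$.

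\medskip\noindent{\sc Step 1. The clipped noise.} We claim that, with probability at least $1-2\ee^{-t}$,
\begin{equation}\label{Y}
Y:=\frac1m\sum_e\min\{\|z_e\|^2,M^2\}\lesssim\frac{md+t}N\asymp\frac{M^2t}N .
\end{equation}
First, for $v\ge0$, with probability at least $1-C\ee^{-v}$,
\[
\|z_e\|^2\lesssim(d+v)(n+v)/n^2.
\]
If $d\le n$, this follows from Bernstein's inequality and a net, which give $\|z_e\|\lesssim\sqrt{(d+v)/n}+(d+v)/n$. If $d>n$, write $\hat b^{(e)}=X^\top w/n'$, where $X$ and $w$ collect the values of $x_T$ and $W$. The same tools give $\|X\|^2\lesssim n+d+v$ and $\|w\|^2\lesssim n+v$, and $\|b^{(e)}\|\lesssim1$, so the bound holds again.

Hence $\|z_e\|^2$ is stochastically dominated by $C(d+E_e)(n+E_e)/n^2$, where the $E_e$ are independent standard exponential variables. It therefore suffices to bound
\[
\frac{md}n+\Big(\frac1n+\frac d{n^2}\Big)\sum_eE_e+\sum_e\min\{E_e^2/n^2,M^2\}.
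\]
With probability at least $1-\ee^{-t}$ we have $\sum_eE_e\lesssim m+t$. Since $t\le nm$, the second term is then $O((md+t)/n)$.

For the third term, let $\theta=n/(2M)$, so that $\theta\min\{E_e^2/n^2,M^2\}\le E_e/2$. From $\ee^x\le1+x\ee^x$ and $\E[E_e^2\ee^{E_e/2}]=16$, the moment generating function of each summand at $\theta$ is at most $1+16\theta/n^2$. By Chernoff's bound, with probability at least $1-\ee^{-t}$ the third term is at most $16m/n^2+2Mt/n\lesssim(md+t)/n$. This proves \eqref{Y}.

\medskip\noindent{\sc Step 2. Decomposition.} Write $\Pi\hat b^{(e)}=\theta_e\hat b^{(e)}$ with $\theta_e\in(0,1]$. Because $b^{(e)}$ lies in the ball,
\[
1-\theta_e\le\min\{1,\|z_e\|/M\},\qquad\|\Pi\hat b^{(e)}-b^{(e)}\|\le\min\{\|z_e\|,2M\}.
\]
With $Z_e=\langle a^{(e)},z_e\rangle$, the error of the statistic is
\[
\langle\hat a-a,\Pi\hat b\rangle_\cE-\frac1m\sum_e(1-\theta_e)\langle a^{(e)},b^{(e)}\rangle+\frac1m\sum_e\theta_eZ_e .
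\]
Given $F'$, Bernstein's inequality bounds the first term by $C(\en{\Pi\hat b}\sqrt{t/N}+Mt/N)$. By \eqref{Y}, $\en{\Pi\hat b}\lesssim\en b+M\sqrt{t/N}$. So the first term is $O(\en b\sqrt{t/N}+Mt/N)$. By the Cauchy--Schwarz inequality and \eqref{Y}, the second term is at most $\kappa\en a\sqrt Y/M\lesssim\en a\sqrt{t/N}$ in absolute value.

For the third term, $\E Z_e=0$ gives
\[
|\E\theta_eZ_e|=|\E(1-\theta_e)Z_e|\le M^{-1}(\E\|z_e\|^2\,\E Z_e^2)^{1/2}\lesssim\|a^{(e)}\|\sqrt{t/N}.
\]
By symmetrization and $|\theta_eZ_e|\le|Z_e|$, for $|\theta|\le cn$,
\[
\E\exp\{\theta(\theta_eZ_e-\E\theta_eZ_e)\}\le\E\cosh(2\theta\theta_eZ_e)\le\E\cosh(2\theta Z_e)\le\exp(C\theta^2\|a^{(e)}\|^2/n).
\]
The summands are independent, so Chernoff's bound shows that the third term is $O(\en a\sqrt{t/N}+t/N)$ with probability at least $1-2\ee^{-t}$. Finally, $Mt\lesssim t+\sqrt{mdt}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}

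Work on the event \eqref{eventA} for the whole sample, and put $h_t=s\,h(t/s)=(t+\sqrt{mst})/N\ge\delta^2$. Call a set $S$ with $|S|\le s$ \emph{competitive} if $\hat{\mathsf R}(\hat\beta_S)\le\hat{\mathsf R}(\hat\beta_{S^*})$. For such a set, $\Delta=\hat\beta_S-\beta^*$ satisfies $\Delta^\top\hat\Sigma\Delta\le2\Delta^\top\hat u$. Since $u_{S^*}=0$,
\begin{equation}\label{comp}
\|\hat\beta_S-\beta^*\|^2\lesssim\mathsf b_S+\delta^2\lesssim1 .
\end{equation}
Rounding moves $\hat\beta_S$ by at most $\delta/2$. By \eqref{ls} and \eqref{comp}, the pair $(S,\tilde\beta_S)$ therefore belongs to the deterministic family
\[
\mathcal F=\big\{(S,\beta):|S|\le s,\ \beta\in(\delta/\sqrt s)\mathbb Z^S,\ \|\beta-\beta^{(S)}\|\le C_1\delta,\ \|\beta-\beta^*\|\le C_1\big\}.
\]
By a volume comparison in $\mathbb R^s$, a ball of radius $C_1\sqrt s$ in dimension at most $s$ contains at most $C^s$ integer points. Hence $|\mathcal F|\le C^s(\ee p/s)^s\le\ee^{Ct}$.

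For $(S,\beta)\in\mathcal F$, the residual $r=y-x^\top\beta$ has $\psi_2$ norm at most $K_1:=\kappa(1+C_1)$. Apply Lemma~\ref{l:B} with $K_2t$ in place of $t$, where $K_2$ is large and $c\le1/K_2$, and take a union bound. With probability at least $1-\ee^{-t}/2$, for all $(S,\beta)\in\mathcal F$,
\begin{equation}\label{unif}
\big|\sB_{s,K_2t,K_1}(S;r,r)-\mathsf J_S(\beta)\big|\le C\big(\delta\sqrt{\mathsf J_S(\beta)}+h_t\big)\le\tfrac12\mathsf J_S(\beta)+Ch_t .
\end{equation}

The set $S^*$ is competitive and $\beta^{(S^*)}=\beta^*$, so $\mathsf J_{S^*}(\tilde\beta_{S^*})\lesssim\delta^2\le h_t$. By \eqref{unif}, $S^*$ is accepted if $K_3$ is large enough. The chosen set $S$ is therefore both competitive and accepted. Then \eqref{accept} and \eqref{unif} give $\mathsf J_S(\tilde\beta_S)\lesssim h_t$. Also $\mathsf J_S(\tilde\beta_S)\lesssim1$, because $\|\tilde\beta_S-\beta^*\|\le C_1$. Lemma~\ref{l:pop} now yields $\mathsf b_S\lesssim\min\{1,\gamma,\gamma h_t\}$, and \eqref{comp} completes the proof.\qed

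\subsection{The Error on the Common Variables}

From now on, $\omega=\sqrt{L/N}$ and $\delta=\sqrt{sL/N}\le\sqrt{c_0}$. For $I\subseteq S^*$, let $\eta_I=\hat\Sigma_I^{-1}\hat u_I$, computed from $F_0$. This vector can have norm of order $\sqrt{s/N}$, which is too large for our purpose. However, it is small in any few directions fixed in advance.

\begin{lemma}\label{l:eta}
There is an event $\mathcal G$, determined by $F_0$ and of probability at least $1-3(\ee p)^{-20}$, with the following property. For every $I\subseteq S^*$, every $k\ge1$, and every fixed matrix $M$ with $\|M\|\le1$ and $\|M\|_F^2\le k$,
\[
\Pb\big[\mathcal G\cap\{\|M\eta_I\|>C\sqrt k\,\omega\}\big]\le(\ee p)^{-20k}.
\]
\end{lemma}

\begin{proof}
We include in $\mathcal G$ the event $\hat\Sigma_{S^*}\succeq(2\kappa)^{-1}I_{s^*}$. If $s\le L$, we also include the event $\|\hat u_{S^*}\|\lesssim\omega$ supplied by \eqref{conc}. Then $\|\eta_I\|\lesssim\omega$ and the lemma follows.

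Suppose $s>L$. Index $F_0$ by $i\le N'$, where $N'\asymp N$, and put
\[
\tau_i=\max\big\{1,\ \log_2\E[\exp(\varepsilon_i^2/\kappa^2)\mid x_{i,S^*}]\big\}.
\]
Markov's inequality gives $\Pb[\tau_i>v]\le2^{1-v}$. By Jensen's inequality, the conditional $\psi_2$ norm of $\varepsilon_i$ given $x_{i,S^*}$ is at most $\kappa\sqrt{\tau_i}$. With probability at least $1-(\ee p)^{-20}$, all $\tau_i$ are at most $\bar\tau=C(L+\log N)$. Moreover, $s\bar\tau\lesssim N$, because $s\log N\le sL+s\log(N/s)\lesssim N$.

For a unit vector $v\in\mathbb R^{S^*}$, let $Z_i=v^\top x_{i,S^*}$ and $X_i=\tau_i1\{\tau_i\le\bar\tau\}Z_i^2$. With $\theta=1/(4\kappa^2\bar\tau)$, the Cauchy--Schwarz inequality gives
\[
\E\ee^{\theta X_i}\le1+\theta\,\E\big[\tau_iZ_i^2\ee^{Z_i^2/(4\kappa^2)}\big]\le1+C\theta .
\]
Thus $\sum_iX_i\lesssim N+\bar\tau t$ with probability at least $1-\ee^{-t}$. Taking $t=Cs$ and a $1/4$-net, we obtain
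\[
\Big\|\frac1{N'}\sum_i\tau_ix_{i,S^*}x_{i,S^*}^\top\Big\|\lesssim1
\]
with probability at least $1-2(\ee p)^{-20}$. Include this event in $\mathcal G$, which is then determined by $(x_{i,S^*})_i$.

Given these covariates, the $\varepsilon_i$ are independent and centered, by \eqref{model}. On $\mathcal G$, the variable $v^\top\eta_I=N'^{-1}\sum_i(v^\top\hat\Sigma_I^{-1}x_{i,I})\varepsilon_i$ is therefore conditionally sub-Gaussian with variance proxy $C\|v\|^2/N$. Apply \eqref{hkz} with $t=20kL$.
\end{proof}

\subsection{Proof of Theorem~\ref{t3}}

Assume \eqref{eventA}, with $t=sL$, for $F_0$, for $F_1$ and for the whole sample. Assume also $\mathcal G$, and the bound $\max_j|\hat u_j-u_j|\lesssim\omega$ for $F_1$ and for the whole sample. By \eqref{conc} and Lemma~\ref{l:eta}, these fail with total probability at most $8(\ee p)^{-20}$.

Fix $S\ne S^*$ with $|S|\le s$, and consider the comparison of $S$ with $S'=S^*$. Put
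\[
A=S^*\setminus S,\qquad B=S\setminus S^*,\qquad k=|A|+|B|,\qquad\rho=\|\beta^{(S)}-\beta^*\|,\qquad\eta=\eta_I,\qquad H=h(L).
\]
The errors will be measured by
\[
\phi=\sqrt k\,\omega+\delta\rho\qquad\text{and}\qquad\Phi=H(k+s\rho^2).
\]
Note that $\sqrt k\,\omega\lesssim\delta$ and $\phi^2\lesssim\Phi$. Below we discard six more events for this $S$, each of probability at most $(\ee p)^{-20k}$. At most $p^k$ sets $S$ have a given value of $k$, so the total failure probability is at most $(\ee p)^{-10}$.

\medskip\noindent{\sc Step 1. Three bounds on $\eta$.} The vector $\hat\Delta$ is a linear function of $\hat q_{A\cup B}$ with coefficients determined by $\hat\Sigma^1$. It therefore lies in a subspace $\mathcal L\subseteq\mathbb R^{S\cup S^*}$ of dimension at most $k$ that depends only on $F_1$. Let $P$ be the orthogonal projection, for $\langle\cdot,\cdot\rangle_\cE$, onto $\{((\Sigma^{(e)}v)_I)_e:v\in\mathcal L\}$. We claim that
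\begin{equation}\label{three}
\|\hat\Sigma^1_{A\cup B,I}\,\eta\|+\en{(\Sigma^{(e)}_{A\cup B,I}\,\eta)_e}+\en{P(\Sigma^{(e)}_I\eta)_e}\lesssim\sqrt k\,\omega .
\end{equation}
Indeed, each term is the norm of a linear image of $\eta$. Each of the three maps depends only on $F_1$, has operator norm $O(1)$, and has squared Frobenius norm $O(k)$. So Lemma~\ref{l:eta} applies conditionally on $F_1$.

\medskip\noindent{\sc Step 2. The fitted coefficients.} Let $q=u-\Sigma(\beta^{(I)}-\beta^*)$ on $A\cup B$, and $q=0$ elsewhere. For $T\in\{S,S^*\}$, put $\alpha_T=\Sigma_T^{-1}q_T$ and $G_T=q_T^\top\alpha_T$. Then
\[
\beta^{(T)}=\beta^{(I)}+\alpha_T,\qquad G_T=\mathsf R(\beta^{(I)})-\mathsf R(\beta^{(T)}).
\]
The coordinates of $\alpha_T$ outside $I$ agree up to sign with those of $\beta^{(S)}-\beta^*$, and $(\Sigma\alpha_T)_I=0$. Hence $\|\alpha_T\|+\|q\|\lesssim\rho$. Also $\|\beta_A^*\|\le\rho$.

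On $F_0$, we have $\check\beta_I-\beta^{(I)}=\eta+\zeta$, where
\[
\zeta=(\hat\Sigma_I^{-1}\hat\Sigma_{I,A}-\Sigma_I^{-1}\Sigma_{I,A})\beta_A^*,\qquad\|\zeta\|\lesssim\delta\rho,\qquad\|\eta\|\lesssim\delta .
\]
Let $\hat u^1$ be the version of $\hat u$ from $F_1$. On the coordinates $A\cup B$,
\[
\hat q-q=(\hat u^1-u)+(\hat\Sigma^1-\Sigma)\alpha_{S^*}-\hat\Sigma^1\eta-\hat\Sigma^1\zeta .
\]
By \eqref{three}, $\|\hat q-q\|\lesssim\phi$. It follows that $\|\hat\alpha_T-\alpha_T\|\lesssim\phi$, and so
\begin{equation}\label{fit}
\|\bar\beta_T-\beta^{(T)}-\eta\|\lesssim\phi,\qquad\big|\|\hat\Delta\|-\rho\big|\lesssim\phi,\qquad|\hat G_T-G_T|\lesssim\phi(\rho+\phi).
\end{equation}
Let $\xi=\bar\beta_{S^*}-\beta^*$. Then $\|\xi-\eta\|\lesssim\phi$ and $\|\xi\|\lesssim\delta(1+\rho)$. For small $c_0$, this gives $1+\rho\asymp1+\|\hat\Delta\|$ and $\|\xi\|\le1+\|\hat\Delta\|$. Thus both residuals $r_T$ have $\psi_2$ norm at most $\sigma=2\kappa(1+\|\hat\Delta\|)$.

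\medskip\noindent{\sc Step 3. The population difference.} Define families indexed by $e$:
\[
g^{(e)}=g^{(e)}(\bar\beta_S),\qquad g^{*(e)}=g^{(e)}(\bar\beta_{S^*}),\qquad f^{(e)}=(\Sigma^{(e)}\hat\Delta)_I.
\]
Put $V=\en{g_B}^2+\en f^2$. On $S^*$ we have $g^{*(e)}=-\Sigma^{(e)}\xi$, and $g_I=g_I^*-f$. Hence
\[
D:=\mathsf J_S(\bar\beta_S)-\mathsf J_{S^*}(\bar\beta_{S^*})=V-\en{g_A^*}^2-2\langle f,g_I^*\rangle_\cE .
\]
Write $\xi=\eta+(\xi-\eta)$, and use \eqref{three} together with $Pf=f$. This gives $\en{g_A^*}\lesssim\phi$ and $|\langle f,g_I^*\rangle_\cE|\lesssim\phi\sqrt V$. Therefore
\begin{equation}\label{D}
D\ge V-C(\phi\sqrt V+\phi^2).
\end{equation}

Next, the vector $\bar\beta_S-\eta$ is supported in $S$. On $B$, the vector $g^{(e)}(\bar\beta_S-\eta)$ equals $g^{(e)}_B+\Sigma^{(e)}_{B,I}\eta$. On $I$, it equals $-(\Sigma^{(e)}(\xi-\eta))_I-f^{(e)}$. By \eqref{three} and Lemma~\ref{l:pop},
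\begin{equation}\label{bV}
\mathsf b_S\le\kappa^2\gamma\,\mathsf J_S(\bar\beta_S-\eta)\le C_2\gamma(V+\Phi).
\end{equation}

\medskip\noindent{\sc Step 4. The empirical difference.} Given $F_0$ and $F_1$, apply Lemma~\ref{l:B} to the three statistics in $\hat D$, with $t=K_5kL$. Here $K_5$ is large, and $t\le N$ for small $c_0$. The three targets, taken with their signs, add up to $D$.

For the statistics on $B$ and on $A$, the means have norms at most $\sqrt V$ and $C\phi$. Since $(1+\rho)\sqrt k\,\omega\lesssim\phi$, their errors are at most a constant times
\[
(1+\rho)(\sqrt V+\phi)\sqrt k\,\omega+(1+\rho)^2kH\lesssim\phi\sqrt V+\Phi .
\]
For the statistic on $I$, we have $a=2g_I^*-f$ and $b=-f$, so $\en a\lesssim\delta+\phi+\sqrt V$ and $\en b\le\sqrt V$. Also $\sigma_U\lesssim1+\rho$ and $\sigma_W=\kappa\|\hat\Delta\|\lesssim\rho+\sqrt k\,\omega$. In particular, $\sigma_W\delta\lesssim\phi$. Thus
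\[
(\sigma_W\en a+\sigma_U\en b)\sqrt k\,\omega\lesssim\phi(\phi+\sqrt V).
\]
The remaining term in Lemma~\ref{l:B} is at most a constant times
\[
\sigma_U\sigma_W\sqrt{sk}\,H\lesssim(\rho+\rho^2+\sqrt k\,\omega)\sqrt{sk}\,H\lesssim\Phi .
\]
Here we used $\rho\sqrt{sk}\le k+s\rho^2$, $k\le2s$ and $\sqrt k\,\omega\sqrt{sk}=k\delta$. Combining these bounds with \eqref{D} gives
\begin{equation}\label{Dhat}
\hat D\ge V-C(\phi\sqrt V+\Phi)\ge V/2-C\Phi .
\end{equation}

\medskip\noindent{\sc Step 5. The comparison.} By Lemma~\ref{l:pop},
\[
G_{S^*}-G_S=\mathsf R(\beta^{(S)})-\mathsf R(\beta^*)\ge\rho^2/(2\kappa)-2\kappa\mathsf b_S.
\]
Choose $K_4=4\kappa C_2$, so that the terms in $V$ from \eqref{bV} and \eqref{Dhat} cancel. Since $\phi^2+\gamma\Phi\lesssim\lambda_0(k+s\rho^2)$, \eqref{fit} gives
\begin{align*}
\hat{\mathsf Q}(S,S^*)-\lambda(|B|-|A|)&\ge\frac{\rho^2}{2\kappa}-C\phi(\rho+\phi)-C\gamma\Phi\\
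&\ge\frac{3\rho^2}{8\kappa}-C_3\lambda_0(k+s\rho^2)\ge\frac{\rho^2}{4\kappa}-\frac{\lambda k}2,
\end{align*}
provided $c_0\le1/(8\kappa C_3)$ and $C_0\ge2C_3$. Furthermore, $\rho^2\ge\|\beta^*_A\|^2\ge16\kappa\lambda(|A|-k_0)$. Hence
\begin{equation}\label{key}
\hat{\mathsf Q}(S,S^*)\ge\frac{\rho^2}{8\kappa}+\frac{\lambda k}2-2\lambda k_0 .
\end{equation}
By \eqref{fit} and $\phi^2\lesssim\lambda k+c_0\rho^2$, we also have $\hat\rho(S,S^*)\asymp\rho^2+\lambda k$.

\medskip\noindent{\sc Step 6. Conclusion.} If $\hat{\mathsf Q}(S^*,S)\ge0$, then $\hat{\mathsf Q}(S,S^*)\le0$, and \eqref{key} gives $\hat\rho(S,S^*)\lesssim\lambda k_0$. Hence $\mathrm{crit}(\hat S)\le\mathrm{crit}(S^*)\lesssim\lambda k_0$. If $\hat S\ne S^*$, one of $\hat{\mathsf Q}(\hat S,S^*)$ and $\hat{\mathsf Q}(S^*,\hat S)$ is nonnegative. In either case $\hat\rho(\hat S,S^*)\le\mathrm{crit}(S^*)$. We conclude that
\[
\|\beta^{(\hat S)}-\beta^*\|^2+\lambda|\hat S\triangle S^*|\lesssim\lambda k_0,
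\]
which also holds trivially if $\hat S=S^*$. This proves the first claim.

For the second, note that $\|(\hat u-u)_{\hat S}\|^2\lesssim\|\hat u_{S^*}\|^2+|\hat S\setminus S^*|\omega^2$. By \eqref{conc}, $\|\hat u_{S^*}\|^2\lesssim(s^*+t)/N$ with probability at least $1-\ee^{-t}$. Insert these bounds in \eqref{ls}, and absorb the term $\delta\|\hat\beta_{\hat S}-\beta^*\|$ using that $\delta$ is small.\qed

\section{Proofs for Lower Bounds}\label{C}

\subsection{Two Families of Gaussian Models}

Fix integers $k\le s$ and $d$ with $kd\le p$, and $k$ disjoint blocks of $d$ variables each. Put $\ell=\log(\ee d)$. In environment $e$, let
\[
y\sim\mathcal N(0,1),\qquad x=a^{(e)}y+z,\qquad z\sim\mathcal N(0,I_p)\text{ independent of }y .
\]
Each block contains either no \emph{active} variable or exactly one. Set $a_j^{(e)}=\nu>0$ for active $j$, and $a^{(e)}_j=0$ outside the blocks. For the inactive variables inside the blocks, we consider two choices.
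\begin{itemize}
\item[(I)] Set $a_j^{(e)}=0$. We require $\nu^2\le\ell/(16N)$ and $k\nu^2\le1/4$.
\item[(II)] Group the environments into $\lfloor m/2\rfloor$ pairs $(e,e')$. Set $a_j^{(e)}=\nu+\tau\xi_j^{(e)}$, where $\xi_j^{(e)}=-\xi_j^{(e')}\in\{\pm1\}$, and $\xi_j^{(e)}=0$ in a leftover environment. We require $\gamma>0$ and
\begin{equation}\label{II}
\nu^2=\gamma\tau^2/6,\qquad\tau^2\le h(\ell)/16,\qquad D(1+\gamma)\tau^2\le1/8,
\end{equation}
where either $D=2s$ or $D=kd$.
\end{itemize}

\begin{lemma}\label{l:member}
In these models, $S^*$ is the set of active variables, and every nonzero coefficient lies in $[4\nu/5,\nu]$. Family (I) lies in $\cP^\circ(s,0)$. Family (II) lies in $\cP(s,\gamma)$ if $D=2s$, and in $\cP^\circ(s,\gamma)$ if $D=kd$.
\end{lemma}

\begin{proof}
We have $\Sigma^{(e)}=I_p+a^{(e)}(a^{(e)})^\top$ and $\E[xy]=a^{(e)}$. Hence
\[
\beta^{(e,S)}=w_ea_S^{(e)},\qquad w_e=(1+\|a_S^{(e)}\|^2)^{-1}.
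\]
For the active set $S^*$, this equals $\beta^*=w^*\nu1_{S^*}$ in every environment, where $w^*=(1+|S^*|\nu^2)^{-1}$. Gaussianity gives \eqref{model}. Since $\varepsilon=w^*y-z^\top\beta^*$, we get $\mathrm{Var}(\varepsilon)=w^*\le1$ and $u^{(e)}=w^*a^{(e)}-\beta^*$.

In family (I), $u^{(e)}=0$ and $\|a^{(e)}\|^2\le1/4$. A centered Gaussian variable of variance at most $5/4$ has $\psi_2$ norm below $2\le\kappa$. The claims for (I) follow.

In family (II), consider any $S$ with at most $D$ variables in the blocks. This covers all $|S|\le2s$ if $D=2s$, and all $S$ if $D=kd$. By \eqref{II}, $\|a_S^{(e)}\|^2\le2D(\nu^2+\tau^2)\le1/4$. This gives the regularity conditions, and $w_e,w^*\in[4/5,1]$.

Let $B$ be the set of inactive block variables in $S$. The signs cancel within pairs, so $\mathsf b_S\le\nu^2|B|$. For a pair $(e,e')$, we have $|w_e-w_{e'}|\le4\nu\tau|B|$, and $\nu^2|B|\le1/8$ by \eqref{II}. Restricting to the coordinates in $B$,
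\[
\|\beta^{(e,S)}-\beta^{(e',S)}\|\ge\big\{(w_e+w_{e'})\tau-|w_e-w_{e'}|\nu\big\}\sqrt{|B|}\ge\Big(\frac85-\frac12\Big)\tau\sqrt{|B|}\ge\tau\sqrt{|B|}.
\]
Therefore $\mathsf d_S\ge\frac{\lfloor m/2\rfloor}{2m}\tau^2|B|\ge\tau^2|B|/6$, and so $\mathsf b_S\le\gamma\mathsf d_S$.
\end{proof}

We put the following prior on either family. Independently for each block, a fair coin decides whether it has an active variable, and if so its position is uniform. The signs are independent and uniform across variables and pairs.

\begin{lemma}\label{l:test}
Under this prior, any guess of whether a given block has an active variable is wrong with probability at least $1/4$. Consequently, every estimator satisfies $\|\hat\beta-\beta^*\|^2\ge k\nu^2/50$ with probability at least $1/7$ under some model of the family.
\end{lemma}

\begin{proof}
Condition on all the responses, whose law does not depend on the model. The blocks are then independent. Let $Q_1$ be the law of the $N$ observations of an active variable, and $Q_0$ that of an inactive one with its signs integrated out. A block has law $Q_0^{\otimes d}$ if it has no active variable. Otherwise its law is the uniform mixture over the position of a single factor $Q_1$. The $\chi^2$ divergence of the second law from the first is
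\[
\frac{\ee^{\chi}-1}d,\qquad\chi=\log\E_{Q_1}\Big[\frac{dQ_1}{dQ_0}\Big]\ge0 .
\]

We claim that the mean of $\chi$ over the responses is at most $\ell/16$. In family (I), $\chi=\nu^2\sum_iy_i^2$, and the claim is immediate.

In family (II), let $\alpha=\tau^2Y$ for each pair, where $Y\sim\chi^2_{2n}$ is the sum of its squared responses. The ratio $dQ_0/dQ_1$ is a product over pairs of factors $\ee^{-\alpha/2}\cosh(\sqrt\alpha Z)$, where the $Z$ are independent standard normal variables under $Q_1$. Since $1/\cosh v\le\min\{1,1-v^2/2+v^4/4\}$,
\[
\E\frac{\ee^{\alpha/2}}{\cosh(\sqrt\alpha Z)}\le\exp\Big(\min\Big\{\frac\alpha2,\frac{3\alpha^2}4\Big\}\Big).
\]
Using $\E Y=2n$ and $\E Y^2\le8n^2$, we get $\E\chi\le\min\{\tau^2N/2,\ 3\tau^4N^2/m\}$. By \eqref{II}, $\tau^2N\le\max\{\ell,\sqrt{m\ell}\}/8$. The first entry of the minimum is thus at most $\ell/16$ if $\ell\ge m$, and the second is at most $3\ell/64$ otherwise. This proves the claim.

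By Markov's inequality, $\chi\le\ell/4$ with probability at least $3/4$. On that event, the $\chi^2$ divergence is at most $((\ee d)^{1/4}-1)/d\le1/3$. The total variation distance between the two hypotheses about the block is therefore at most $\frac14+\frac34\cdot\frac1{2\sqrt3}<\frac12$. This proves the first assertion.

Given $\hat\beta$, guess that a block has an active variable if the restriction of $\hat\beta$ to it has norm at least $2\nu/5$. Each wrong guess contributes at least $4\nu^2/25$ to the squared error. The number of wrong guesses is at most $k$ and has mean at least $k/4$. It is therefore at least $k/8$ with probability at least $1/7$.
\end{proof}

\subsection{Proof of Theorem~\ref{t2}}

It suffices to obtain each of the two terms of $\Psi$ separately. Take $k=s$ throughout.

For the first term, use family (I) with $d=\lfloor p/s\rfloor$ and $\nu^2=\ell/(16N)$. Here $\ell\asymp\log(\ee p/s)$, and $k\nu^2\le1/16$. Lemmas~\ref{l:member} and~\ref{l:test} give the bound $cs\log(\ee p/s)/N$ over $\cP^\circ(s,0)\subseteq\cP^\circ(s,\gamma)$.

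For the second term, assume $\gamma>0$ and use family (II) with
\begin{equation}\label{tau}
\tau^2=\min\Big\{\frac{h(\ell)}{16},\ \frac1{8D(1+\gamma)}\Big\}.
\end{equation}
For $\cP(s,\gamma)$, take $d=\lfloor p/s\rfloor$ and $D=2s$. Then
\[
k\nu^2\asymp\min\{\gamma s\,h(\ell),\ \gamma/(1+\gamma)\}\asymp\min\{1,\gamma,\gamma s\,h(\ell)\},
\]
as required.

For $\cP^\circ(s,\gamma)$, take $d=\max\{1,\lfloor\min\{p/s,\sqrt\Lambda\}\rfloor\}$ and $D=sd$, so that $\ell\asymp\ell^\circ$. If $d=1$, the preceding computation applies. If $d\ge2$, then $d\ell\le d^2\le\Lambda$, and
\[
h(\ell)\le\frac{2\ell}{n\sqrt m}=\frac{2\ell}{\Lambda(1+\gamma)s}\le\frac2{D(1+\gamma)} .
\]
So $\tau^2=h(\ell)/16$ and $k\nu^2\asymp\gamma s\,h(\ell^\circ)$.\qed

\subsection{Proof of Theorem~\ref{t4}}

Use family (II) with $k=1$. An estimator that recovers $S^*$ decides correctly whether the block has an active variable. By Lemma~\ref{l:test}, it fails with probability at least $1/4$ under some model. By Lemma~\ref{l:member}, the nonzero coefficients satisfy $(\beta_j^*)^2\ge\gamma\tau^2/10$.

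For $\cP(s,\gamma)$, take $d=p$, $D=2s$ and $\tau^2=h(L)/32$. Then \eqref{II} holds, because $1+\gamma\le2\gamma$ and $\gamma s\,h(L)\le1$.

For $\cP^\circ(s,\gamma)$, take $d$, $D$ and $\tau$ as in the last part of the preceding proof, with $s$ replaced by $1$. If $d\ge2$, we showed that $\tau^2=h(\ell)/16$. If $d=1$, the same equality follows from \eqref{tau} and $h(1)\le h(L)\le2/(1+\gamma)$. Since $\cP^\circ(1,\gamma)\subseteq\cP^\circ(s,\gamma)$, the proof is complete.\qed

\end{document}
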